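\documentclass[11pt]{article}

\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[a4paper, hmargin=2.45cm, vmargin={3cm, 3cm}]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tU}{\widetilde U}
\DeclareMathOperator{\LCD}{LCD}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\mes}{mes}

\begin{document}

\title{Relative anti-concentration of linear forms \\
\large The Krishnapur--Sarkar conjecture and its counterpart on the symmetric group}
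\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We settle the relative anti-concentration conjecture of Krishnapur and Sarkar, which compares two linear forms in
independent identically distributed random variables. Their inequality holds if and only if the variables have mean zero
and finite variance, and a corrected form of it holds for every non-degenerate distribution.
We also prove a version, with an absolute constant, for arbitrary exchangeable vectors.
The proofs rest on a decoupling inequality that needs no moments and on an optimal bound for the concentration
function of a weighted sample drawn without replacement.
\end{abstract}

\section{The results on relative anti-concentration}

We estimate the probability that a linear form $\ip{\alpha}{X}$ in a random vector $X=(X_1,\ldots,X_n)$ is no larger,
in absolute value, than a second form $\ip{\beta}{X}$ with much smaller coefficients.

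The Euclidean norm is denoted by $\|\cdot\|$, and $[n]=\{1,\ldots,n\}$. The concentration function of a random variable $Y$ is
$Q(Y,\delta)=\sup_x\bP\{x\le Y\le x+\delta\}$, $\delta\ge0$. For $\alpha\in\bR^n\setminus\{0\}$ and $\gamma>0$, the
essential least common denominator of Rudelson and Vershynin is
\[
\LCD_\gamma(\alpha)=\inf\bigl\{\theta>0\colon \dist\bigl(\theta\alpha/\|\alpha\|,\bZ^n\bigr)\le\min(\gamma,\theta/10)\bigr\}.
\]
The letters $C,c$ stand for positive absolute constants, and $C_X,c_X$ for positive constants that depend only on the law
of $X_1$. They need not have the same value at each occurrence.

Krishnapur and Sarkar~\cite{KS} conjectured that if the $X_i$ are i.i.d.\ and non-degenerate (that is, not almost surely constant),
then, for all $n$, $\alpha\ne0$, $\beta$ and $\gamma$,\footnote{The exponential term is treated as negligible in the opening
statement of~\cite{KS} and is written out in the theorems there. It can be dropped when $\gamma\ge\sqrt n/2$, since then
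$\LCD_\gamma(\alpha)\le5\sqrt n$.}
\begin{equation}\label{eq:KS}
\bP\bigl\{|\ip{\alpha}{X}|\le|\ip{\beta}{X}|\bigr\}
\le C_X\Bigl(\frac{\|\beta\|}{\|\alpha\|}+\frac1{\LCD_\gamma(\alpha)}+e^{-c_X\gamma^2}\Bigr).
\end{equation}
They proved this for symmetric log-concave laws and, up to a logarithmic factor, for centred sub-exponential laws.
An argument of Sodin, included in~\cite{KS}, gives~\eqref{eq:KS} for symmetric sub-exponential laws. For centred sub-Gaussian
laws and $\gamma$ of order $\sqrt n$, it follows from a later inequality of Campos, Jenssen, Michelen and
Sahasrabudhe~\cite[Theorem~1.4]{CJMS}. Our main theorem makes no assumption on symmetry or on the tails.

\begin{theorem}\label{thm:iid}
Let $X_1,\ldots,X_n$ be i.i.d.\ and non-degenerate. Then, for all $\alpha,\beta\in\bR^n$ with $\alpha\neq0$,
all $\gamma>0$ and all $x\in\bR$,
\[
\bP\bigl\{|\ip{\alpha}{X}-x|\le|\ip{\beta}{X}|\bigr\}
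\le C_X\Bigl(\bE\Bigl[\min\Bigl(1,\frac{|\ip{\beta}{X}|}{\|\alpha\|}\Bigr)\Bigr]+\frac1{\LCD_\gamma(\alpha)}+e^{-c_X\gamma^2}\Bigr).
\]
\end{theorem}

This allows us to say exactly for which laws the conjecture is true.

\begin{corollary}\label{cor:KS}
A non-degenerate law satisfies~\eqref{eq:KS}, for some $C_X,c_X$ and all $n,\alpha,\beta,\gamma$, if and only if it has
mean zero and finite variance.
\end{corollary}

\begin{proof}
If the mean is zero and the variance is finite, then $\bE|\ip{\beta}{X}|\le(\bE X_1^2)^{1/2}\|\beta\|$,
and Theorem~\ref{thm:iid} gives~\eqref{eq:KS}.

For every other law, the sums $S_N=X_1+\ldots+X_N$ satisfy $|S_N|/\sqrt N\to\infty$ in probability. When the variance is finite
and the mean is not zero, this follows from the law of large numbers. When the variance is infinite, let $\phi$ be the characteristic
function of $X_1$. By Fatou's lemma,
\[
t^{-2}(1-|\phi(t)|^2)=t^{-2}\,\bE[1-\cos (t(X_1-X_2))]\to\infty\qquad\text{as }t\to0.
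\]
So $|\phi(t/\sqrt N)|^N\to0$ for each $t\ne0$, and Esseen's inequality, recalled in~\eqref{eq:E1} below,
gives $Q(S_N/\sqrt N,\delta)\to0$ for each $\delta>0$.

Suppose that such a law satisfies~\eqref{eq:KS}. Fix $\gamma$ and $m$ with $C_Xe^{-c_X\gamma^2}\le\frac14$ and
$2C_X/\sqrt m\le\frac14$, and define $\alpha,\beta\in\bR^{m+N}$ by
\[
\ip{\alpha}{X}=\frac{X_1+\ldots+X_m}{\sqrt m}\,,\qquad \ip{\beta}{X}=\frac{X_{m+1}+\ldots+X_{m+N}}{4C_X\sqrt N}\,.
\]
For $0<\theta\le\sqrt m/2$ we have $\dist(\theta\alpha,\bZ^{m+N})=\theta$, so that $\LCD_\gamma(\alpha)\ge\sqrt m/2$.
The right-hand side of~\eqref{eq:KS} is therefore at most $\frac34$, while the left-hand side tends to $1$ as $N\to\infty$.
\end{proof}

If, in addition, the law has a bounded density, the last two terms in~\eqref{eq:KS} are not needed; see Theorem~\ref{thm:density}.

\medskip
We obtain Theorem~\ref{thm:iid} from a decoupling inequality. Let $(U_1,V_1),\ldots,(U_n,V_n)$ be independent random vectors
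in $\bR^2$, with arbitrary laws. Put
\[
U=\sum_{i=1}^nU_i,\qquad V=\sum_{i=1}^nV_i,\qquad \tU=\sum_{i=1}^n\eta_i(U_i'-U_i'').
\]
Here $U_i',U_i''$ are copies of $U_i$, and $\eta_i$ equals $1$ with probability $\frac14$ and $0$ otherwise.
These new variables are independent of each other and of the pairs $(U_i,V_i)$. In particular, $\tU$ is independent of $V$.

\begin{lemma}\label{lem:decoupling}
For every non-decreasing $f\colon[0,\infty)\to[0,\infty)$, every $t\ge0$ and every $x\in\bR$,
\[
\bP\bigl\{|U-x|\le f(|V|),\ |V|\ge t\bigr\}\le C\,\bP\bigl\{|\tU|\le f(6|V|),\ 6|V|\ge t\bigr\}.
\]
In particular, for $\delta\ge0$,
\begin{align}
\bP\bigl\{|U-x|\le|V|\bigr\}&\le C\,\bP\bigl\{|\tU|\le6|V|\bigr\},\label{eq:dec}\\
\bP\bigl\{|U-x|\le\delta,\ |V|\ge t\bigr\}&\le C\,\bP\bigl\{|\tU|\le\delta\bigr\}\;\bP\bigl\{|V|\ge t/6\bigr\}.\label{eq:negcor}
\end{align}
\end{lemma}

The inequality of~\cite{CJMS} mentioned above bounds a probability like the one on the left of~\eqref{eq:negcor} for linear forms in
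i.i.d.\ sub-Gaussian variables, and its authors ask how far such bounds can be sharpened.
Estimate~\eqref{eq:negcor} shows that neither moments nor identical distribution are needed.

\medskip
Our second theorem does not require independence. A random vector is exchangeable if permuting its coordinates does not change its law.
For $\alpha\in\bR^n$ and $\delta\ge0$, let
\[
Q_\alpha(\delta)=\frac1n\,\max_{x\in\bR}\,\bigl|\{i\colon x\le\alpha_i\le x+\delta\}\bigr|.
\]
We call a vector \emph{constant} if all its coordinates are equal.

\begin{theorem}\label{thm:exch}
Let $\alpha,\beta\in\bR^n$, and suppose that $\sum_i\beta_i=r\sum_i\alpha_i$ with $|r|\le\frac12$.
Then, for every exchangeable random vector $X$ in $\bR^n$,
\[
\bP\bigl\{|\ip{\alpha}{X}|\le|\ip{\beta}{X}|,\ X\text{ is not constant}\bigr\}\le C\,Q_\alpha\bigl(\|\beta-r\alpha\|_\infty\bigr).
\]
If $\sum_i\alpha_i\ne0$, the condition that $X$ is not constant may be replaced by $X\ne0$.
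\end{theorem}

For $\alpha_i=i$, $\beta_i=1$, and for $\alpha_i=(-1)^ii$, $\beta_i=(-1)^i$, the number $r$ equals $0$ or $2/(n+1)$, and
the bound is $C/n$. These two cases are due to S\"oze~\cite[Lemma~3]{Soze}, who used them to count real zeroes of random polynomials.

\medskip
Theorem~\ref{thm:exch} follows from an analogue of~\eqref{eq:negcor} on the symmetric group. In the next two lemmas, $\pi$ is a uniform random
permutation of $[n]$, the vector $\alpha\in\bR^n$ is arbitrary, $w\in\bR^n$ is not constant, and
\[
\sigma^2=\sigma(w)^2=\min_{a\in\bR}\sum_{j=1}^n(w_j-a)^2.
\]

\begin{lemma}\label{lem:permnegcor}
Let $\sum_i\beta_i=0$ and $\|\beta\|_\infty\le1$. Then, for all $\delta,t\ge0$ and $x\in\bR$,
\[
\bP\Bigl\{\Bigl|\sum_{j=1}^nw_j\alpha_{\pi(j)}-x\Bigr|\le\delta\sigma,\ \
\Bigl|\sum_{j=1}^nw_j\beta_{\pi(j)}\Bigr|\ge t\sigma\Bigr\}\le C\,Q_\alpha(\delta)\,e^{-ct^2}.
\]
\end{lemma}

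Most of the work lies in the case $t=0$, which we state separately.

\begin{lemma}\label{lem:perm}
For every $\delta\ge0$,
\[
Q\Bigl(\sum_{j=1}^nw_j\alpha_{\pi(j)},\ \delta\sigma\Bigr)\le C\,Q_\alpha(\delta).
\]
\end{lemma}

The choice $w=(1,0,\ldots,0)$ shows that Lemma~\ref{lem:perm} is optimal, up to the value of $C$, for every $\alpha$ and $\delta$.
Its analogue for sampling with replacement is known; see Rudelson and Vershynin~\cite{RV15}. The case $\alpha_i=i$ is contained
in~\cite[Lemma~4]{Soze}. If the $\alpha_i$ are at mutual distance at least $\Delta>0$, then Lemma~\ref{lem:perm} gives, for every
interval $I$,
\[
\bP\Bigl\{\sum_{j=1}^nw_j\alpha_{\pi(j)}\in I\Bigr\}\le\frac Cn\Bigl(1+\frac{|I|}{\sigma\Delta}\Bigr).
\]
Berger, Berkowitz, Devlin and Vu~\cite[Corollary~1.6]{BBDV} proved this with an additional factor $\sqrt{\log n}$ in the second term.
Do, Nguyen, Phan, Tran and Vu~\cite{DNPTV} proved small ball estimates with Gaussian decay, and relative estimates, when the
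coefficients $\alpha_i,\beta_i$ are polynomial in $i$ on a positive fraction of the indices and $\max|w_i-w_j|$ is at most a small
multiple of $\sigma/\sqrt{\log n}$. Our bounds involve all the $\alpha_i$, and put no restriction on~$w$. For other bounds on
concentration functions of permutation sums, see Roos~\cite{Roos}.

\section{Esseen's inequality and deduction of Theorem~\ref{thm:iid} from Lemma~\ref{lem:decoupling}}

Covering a long interval by short ones, we have $Q(Y,\lambda\delta)\le\lceil\lambda\rceil Q(Y,\delta)$ for $\lambda>0$, and the same
holds for $Q_\alpha$. We use this without comment. Let $\phi_Y$ be the characteristic function of $Y$, and let $\delta>0$.
Esseen's inequality~\cite{Esseen} states that
\begin{equation}\label{eq:E1}
Q(Y,\delta)\le C\delta\int_{-1/\delta}^{1/\delta}|\phi_Y(s)|\dd s.
\end{equation}
It has the following standard converse:
\begin{equation}\label{eq:E2}
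\delta\int_{-1/\delta}^{1/\delta}\phi_Y(s)\dd s\le C\,\bP\{|Y|\le\delta\}\qquad\text{if }\phi_Y\ge0\text{ on }\bR.
\end{equation}
Indeed,
\[
\bP\{|Y|\le\delta\}\ge\bE\bigl[(1-|Y|/\delta)_+\bigr]
=\frac\delta{2\pi}\int_\bR\Bigl(\frac{\sin(\delta s/2)}{\delta s/2}\Bigr)^2\phi_Y(s)\dd s.
\]
Applying~\eqref{eq:E2} to the difference of two independent copies of an arbitrary $Y$, we get
\begin{equation}\label{eq:E3}
\int_{-1}^1|\phi_Y(s)|^2\dd s\le C\,Q(Y,1).
\end{equation}
Below, $\mes$ denotes Lebesgue measure on the line.

\subsection{Proof of Theorem~\ref{thm:iid} assuming Lemma~\ref{lem:decoupling}}

By scaling, we may take $\|\alpha\|=1$. Put $L=\LCD_\gamma(\alpha)$, $U_i=\alpha_iX_i$ and $V_i=\beta_iX_i$.
It is enough to show that, for $\delta>0$,
\begin{equation}\label{eq:RV}
\bP\{|\tU|\le\delta\}\le C_X\bigl(\delta+L^{-1}+e^{-c_X\gamma^2}\bigr).
\end{equation}
Indeed, \eqref{eq:RV} then holds for $\delta=0$ as well, and $\delta$ may be replaced by $\min(1,\delta)$ on its right-hand side.
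The theorem follows from~\eqref{eq:dec} by conditioning on $V$.

Estimate~\eqref{eq:RV} is the small ball theorem of Friedland--Sodin~\cite{FS} and Rudelson--Vershynin~\cite{RV09}. We recall their
argument, which uses no moments. Let $Z$ be the difference of two independent copies of $X_1$, and choose $\tau>0$ with $p=\bP\{|Z|\ge\tau\}>0$.
Write $d(\theta)=\dist(\theta\alpha,\bZ^n)$. Since $1-\cos(2\pi y)\ge8\dist(y,\bZ)^2$, Jensen's inequality gives
\[
0\le\phi_{\tU}(s)=\prod_{i=1}^n\Bigl(1-\tfrac14\,\bE[1-\cos(s\alpha_iZ)]\Bigr)
\le e^{-2\bE[d(sZ/2\pi)^2]}\le\bE\Bigl[e^{-2p\,d(sZ/2\pi)^2}\,\Big|\,|Z|\ge\tau\Bigr].
\]
By~\eqref{eq:E1} and a change of variable,
\begin{equation}\label{eq:avg}
\bP\{|\tU|\le\delta\}\le C\sup_{T\ge\tau/(2\pi\delta)}\ \frac1T\int_{-T}^Te^{-2p\,d(\theta)^2}\dd\theta.
\end{equation}
Let $0<y\le\gamma/2$. If $d(\theta)\le y$ and $d(\theta')\le y$, then $d(\theta-\theta')\le2y\le\gamma$. By the definition of $L$, either
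$|\theta-\theta'|<20y$ or $|\theta-\theta'|\ge L$. Covering $[-T,T]$ by half-open intervals of length $L$, we find
\[
\mes\{\theta\in[-T,T]\colon d(\theta)\le y\}\le20y\,(1+2T/L).
\]
As $e^{-2pd^2}=\int_d^\infty4py\,e^{-2py^2}\dd y$, the quantity under the supremum in~\eqref{eq:avg} is at most
$Cp^{-1/2}(T^{-1}+L^{-1})+2e^{-p\gamma^2/2}$. This proves~\eqref{eq:RV}. \hfill$\Box$

\subsection{Bounded densities}

In~\cite{KS}, the next bound is proved for symmetric log-concave laws and for certain mixtures of them.

\begin{theorem}\label{thm:density}
Let $X_1,\ldots,X_n$ be independent, with mean zero, variances at most $v^2$, and densities bounded by $K$. Then, for all $\alpha\ne0$ and $\beta$,
\[
\bP\bigl\{|\ip{\alpha}{X}|\le|\ip{\beta}{X}|\bigr\}\le CKv\,\frac{\|\beta\|}{\|\alpha\|}\,.
\]
\end{theorem}

\begin{proof}
We use the known fact that, for every $a\ne0$, the density of $\ip aX$ is at most $CK/\|a\|$; see~\cite{RV15}.
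Chebyshev's inequality gives $\frac34\le\bP\{|X_1|\le2v\}\le4Kv$. So we may assume that $\|\alpha\|=1$ and $\|\beta\|\le\frac14$.

Suppose first that $\alpha_i^2\le\frac12$ for all $i$. Then $[n]$ splits into two sets $A$ and $B$, on each of which the sum of the $\alpha_i^2$ is at
least $\frac14$. Let $V_A$ and $V_B$ be the corresponding parts of $\ip\beta X$. Conditioning on $(X_i)_{i\in A}$, we obtain
\[
\bP\{|\ip\alpha X|\le2|V_A|\}\le CK\,\bE|V_A|\le CKv\|\beta\|.
\]
The same holds for $B$, and the event in the theorem implies one of these two events.

Otherwise, say, $\alpha_1^2>\frac12$. Put $r=\beta_1/\alpha_1$ and $\beta'=\beta-r\alpha$. Then $|r|\le\frac12$, $\beta'_1=0$ and
$\|\beta'\|\le3\|\beta\|$. The event in the theorem implies $|\ip\alpha X|\le2|\ip{\beta'}X|$. Conditioning on $X_2,\ldots,X_n$,
we bound its probability by $CK\,\bE|\ip{\beta'}X|\le CKv\|\beta\|$.
\end{proof}

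\section{A random splitting. Proof of Lemma~\ref{lem:decoupling}}

For $A\subseteq[n]$, write $U_A=\sum_{i\in A}U_i$ and $V_A=\sum_{i\in A}V_i$. We split the indices into two sets. One of them accounts
for at least half of $|V|$. We condition on that set and use the other one to spread out $U$. A fixed splitting may lose
much of the anti-concentration of $U$, so we average over all splittings. Random partitions are a familiar device in
decoupling; see Bourgain and Tzafriri~\cite{BT}. The Fourier comparison of a sum with a sparser sum goes back to
Hal\'asz~\cite{Halasz} and to Kahn, Koml\'os and Szemer\'edi~\cite{KKS}.

\subsection{The two parts of $U$ and of $V$}

\begin{claim}\label{cl:U}
For every $\delta\ge0$, we have $\ 2^{-n}\sum_{A\subseteq[n]}Q(U_A,2\delta)\le C\,\bP\{|\tU|\le\delta\}$.
\end{claim}

\begin{proof}
Since $2+2y\le3+y^2$ for all real $y$,
\[
2^{-n}\sum_{A\subseteq[n]}|\phi_{U_A}(s)|=\prod_{i=1}^n\frac{1+|\phi_{U_i}(s)|}2
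\le\prod_{i=1}^n\frac{3+|\phi_{U_i}(s)|^2}4=\phi_{\tU}(s).
\]
For $\delta>0$, apply~\eqref{eq:E1} to each $U_A$ and then~\eqref{eq:E2} to $\tU$. The case $\delta=0$ follows by letting $\delta\downarrow0$.
\end{proof}

\begin{claim}\label{cl:V}
Let $A\subseteq[n]$ and $B=[n]\setminus A$, and let $\mu$ be a median of $V_A$. Put $W_1=V_A-\mu$ and $W_2=V_B+\mu$. Then, for every non-decreasing
$g\colon[0,\infty)\to[0,\infty)$,
\[
\bE[g(|W_j|)]\le5\,\bE[g(3|V|)],\qquad j=1,2.
\]
\end{claim}

\begin{proof}
Let $V_A'$ be a copy of $V_A$, independent of $(V_A,V_B)$. Then $V_A-V_A'$ is the difference of $V_A+V_B$ and $V_A'+V_B$, each of which has the
law of $V$. Each of the events $\{V_A'\le\mu\}$ and $\{V_A'\ge\mu\}$ has probability at least $\frac12$. Hence, for $s>0$,
\[
\bP\{|W_1|\ge s\}\le2\,\bP\{|V_A-V_A'|\ge s\}\le4\,\bP\{|V|\ge s/2\}.
\]
Since $W_2=V-W_1$, it follows that
\[
\bP\{|W_2|\ge s\}\le\bP\{|V|\ge s/3\}+\bP\{|W_1|\ge2s/3\}\le5\,\bP\{|V|\ge s/3\}.
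\]
Thus $\bP\{|W_j|\in H\}\le5\,\bP\{3|V|\in H\}$ for every half-line $H=[s,\infty)$ with $s\ge0$ and, by taking limits, for every $H=(s,\infty)$.
Apply this to $H=\{g>y\}$ and integrate over $y>0$.
\end{proof}

\subsection{Completing the proof}

Fix $A$, and keep the notation of Claim~\ref{cl:V}. We have $|V|\le2\max(|W_1|,|W_2|)$, and $f$ is non-decreasing. So the event
$E=\{|U-x|\le f(|V|),\ |V|\ge t\}$ is contained in $E_1\cup E_2$, where
\[
E_j=\bigl\{|U-x|\le f(2|W_j|),\ 2|W_j|\ge t\bigr\}.
\]
For $S\subseteq[n]$, the function $g_S(s)=Q(U_S,2f(s))\one_{\{s\ge t\}}$ is non-decreasing. Condition on the pairs $(U_i,V_i)$, $i\in A$.
This fixes $U_A$ and $W_1$, and does not affect the law of $U_B$. By Claim~\ref{cl:V},
\[
\bP(E_1)\le\bE[g_B(2|W_1|)]\le5\,\bE[g_B(6|V|)].
\]
In the same way, $\bP(E_2)\le5\,\bE[g_A(6|V|)]$. The arguments of $g_A$ and $g_B$ in these bounds no longer depend on $A$. We average over $A$ and use
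Claim~\ref{cl:U} for each value of $V$:
\[
\bP(E)\le10\,\bE\Bigl[2^{-n}\sum_{A\subseteq[n]}g_A(6|V|)\Bigr]\le C\,\bP\bigl\{|\tU|\le f(6|V|),\ 6|V|\ge t\bigr\}.
\]
Taking $f(s)=s$ and $t=0$ gives~\eqref{eq:dec}. Taking $f\equiv\delta$ gives~\eqref{eq:negcor}. \hfill$\Box$

\medskip\noindent{\bf Remark.}
One cannot replace $\tU$ by $U$ in~\eqref{eq:negcor}, even for linear forms in independent random signs $\eps_i$.
Let $U=\sum_{i=1}^n2^{-i}\eps_i$ and $V=\sum_{i=1}^n\eps_i$. The event $\{|U|\le2^{-n}\}$ consists of the two points $\pm(1,-1,\ldots,-1)$,
and on it $|V|=n-2$. On the other hand, $\bP\{|V|\ge(n-2)/6\}\to0$.

\section{Lemma~\ref{lem:perm} yields Lemma~\ref{lem:permnegcor} and Theorem~\ref{thm:exch}}

From now on, for $A\subseteq[n]$, we write
\[
U_A=\sum_{j\in A}w_j\alpha_{\pi(j)},\qquad V_A=\sum_{j\in A}w_j\beta_{\pi(j)},\qquad U=U_{[n]},\qquad V=V_{[n]}.
\]
We again split the indices. This time a fixed splitting suffices, because the restriction of $\alpha$ to a non-empty set $R\subseteq[n]$ satisfies
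\begin{equation}\label{eq:restrict}
Q_{\alpha|_R}(\delta)\le\frac n{|R|}\,Q_\alpha(\delta).
\end{equation}

\subsection{Pairing the weights}\label{sec:pairs}

Adding a constant to all the $w_j$ translates $U$, and it leaves $V$ unchanged when $\sum_i\beta_i=0$. So, in the proofs of
Lemmas~\ref{lem:permnegcor} and~\ref{lem:perm}, we may assume after scaling and relabelling that
\[
\sum_jw_j=0,\qquad \sigma^2=\sum_jw_j^2=1,\qquad w_1\ge\ldots\ge w_n.
\]
Let $m=\lfloor n/2\rfloor$. For $1\le k\le m$, put
\[
P_k=\{k,\,n+1-k\},\qquad u_k=w_k-w_{n+1-k}.
\]
The number $a=w_{\lceil n/2\rceil}$ lies between the two weights of each pair, so $u_k^2\ge\sum_{j\in P_k}(w_j-a)^2$.
If $n$ is odd, the unpaired weight equals $a$. Therefore,
\begin{equation}\label{eq:u}
u_1\ge\ldots\ge u_m\ge0,\qquad\sum_{k=1}^mu_k^2\ge\sum_{j=1}^n(w_j-a)^2\ge1.
\end{equation}

\subsection{Proof of Lemma~\ref{lem:permnegcor} assuming Lemma~\ref{lem:perm}}

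We need a standard tail bound, whose proof is given in Section~\ref{sec:claims}.

\begin{claim}\label{cl:tail}
Let $\sum_i\beta_i=0$, $\|\beta\|_\infty\le1$, $\|w\|\le1$ and $|A|\le n/2$. Then $\bP\{|V_A|\ge s\}\le2e^{-s^2/48}$ for all $s\ge0$.
\end{claim}

For $t\le6$, Lemma~\ref{lem:permnegcor} follows directly from Lemma~\ref{lem:perm}. Let $t>6$.
Let $A_1$ be the union of the $P_k$ with $k$ even, and let $A_2$ be the union of the $P_k$ with $k\ge3$ odd.
At most three indices lie outside $A_1\cup A_2$, and they contribute at most $\sqrt3<t/3$ to $|V|$. Hence $|V|\ge t$ implies that $|V_A|\ge t/3$
for $A=A_1$ or for $A=A_2$.

Let $A$ be either of these sets, and let $B=[n]\setminus A$. Then $|A|\le n/2$. Whenever $P_k\subseteq A$, we have $P_{k-1}\subseteq B$.
So~\eqref{eq:u} gives
\[
\sigma(w|_B)^2\ge\frac12\sum_{k\colon P_k\subseteq B}u_k^2\ge\frac14\,.
\]
Condition on $\pi|_A$. This fixes $U_A$ and $V_A$, while $\pi|_B$ is a uniform bijection from $B$ onto a fixed set of at least $n/2$ indices.
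By Lemma~\ref{lem:perm} and~\eqref{eq:restrict},
\[
\bP\bigl\{|U-x|\le\delta\,\big|\,\pi|_A\bigr\}\le C\,Q_\alpha(4\delta)\le C\,Q_\alpha(\delta).
\]
With Claim~\ref{cl:tail}, this gives $\bP\{|U-x|\le\delta,\ |V_A|\ge t/3\}\le CQ_\alpha(\delta)e^{-ct^2}$.
It remains to add the bounds for $A_1$ and $A_2$. \hfill$\Box$

\subsection{Proof of Theorem~\ref{thm:exch}}

Put $\beta'=\beta-r\alpha$ and $\delta=\|\beta'\|_\infty$, so that $\sum_i\beta_i'=0$. Since $|r|\le\frac12$, the inequality
$|\ip\alpha X|\le|\ip\beta X|$ implies $|\ip\alpha X|\le2|\ip{\beta'}X|$.
If $\pi$ is independent of $X$, then $(X_{\pi^{-1}(i)})_{i\in[n]}$ has the same law as $X$. Conditioning on $X=w$, we see that it suffices to prove
\[
\bP\{|U|\le2|V'|\}\le C\,Q_\alpha(\delta),\qquad\text{where }V'=\sum_jw_j\beta'_{\pi(j)},
\]
for every non-constant $w$. If $\delta=0$, then $V'=0$ and Lemma~\ref{lem:perm} applies. If $\delta>0$, we use Lemma~\ref{lem:permnegcor} with
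$\beta'/\delta$ in place of $\beta$:
\[
\bP\{|U|\le2|V'|\}\le\sum_{k\ge0}\bP\bigl\{|U|\le2(k+1)\delta\sigma,\ |V'|\ge k\delta\sigma\bigr\}
\le C\,Q_\alpha(\delta)\sum_{k\ge0}(k+1)e^{-ck^2}.
\]
This proves the first assertion. For the second, suppose that $\sum_i\alpha_i\ne0$ and that $X$ is constant and non-zero. Then
$|\ip\beta X|=|r|\,|\ip\alpha X|<|\ip\alpha X|$, so such $X$ do not contribute. \hfill$\Box$

\section{Weighted sampling without replacement. Proof of Lemma~\ref{lem:perm}}

We keep the normalization and notation of Section~\ref{sec:pairs}. Since $Q_\alpha(\delta)=Q_\alpha(0)$ for all small $\delta$, it is enough to consider
$\delta>0$. Rescaling $\alpha$, we take $\delta=1$. Put $q=Q_\alpha(1)$. We must show that $Q(U,1)\le Cq$.

\subsection{Idea of the proof}

Suppose that the largest weights have size about $b$. Moving a single large weight through all possible positions gives the bound $Cq/b$.
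Swapping the weights within the pairs $P_k$ gives a bound on the characteristic function, which leads to $C(q+e^{-c/b^2})$.
Neither bound is enough by itself. We use the two arguments on disjoint sets of indices, in such a way that the error $e^{-c/b^2}$ of the second
is multiplied by the bound $Cq/b$ of the first. This product is at most $Cq$ for every $b$.

\subsection{Moving one weight}

The following claim uses the insertion argument of S\"oze~\cite[Section~4.2]{Soze}. A related conditioning on relative orders appears in~\cite{BBDV}.

\begin{claim}\label{cl:move}
Let $w\in\bR^n$ be any vector with $\max_jw_j-\min_jw_j\ge b>0$. Then $Q(U,1)\le2\,Q_\alpha(2/b)$.
\end{claim}

\begin{proof}
At least half of the weights lie, in the weak sense, on one side of the midpoint of their range. Replacing $w$ by $-w$ and relabelling if necessary, we may assume
that $J=\{j\colon w_j\le w_1-b/2\}$ has at least $n/2$ elements. Condition on $\pi(j)$ for all $j\notin J\cup\{1\}$.
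List the $N=|J|+1$ unused values as $i_1,\ldots,i_N$, with $\alpha_{i_1}\le\ldots\le\alpha_{i_N}$.
Then $\pi^{-1}(i_1),\ldots,\pi^{-1}(i_N)$ is a uniform ordering of $J\cup\{1\}$. Condition also on the order $j_1,\ldots,j_{N-1}$ in which the elements
of $J$ appear in it.

The position $k$ of the index $1$ is now uniform on $[N]$, and $U=F(k)$ is a function of this position. We have
\[
F(k+1)-F(k)=(w_1-w_{j_k})(\alpha_{i_{k+1}}-\alpha_{i_k})\ge\frac b2\,(\alpha_{i_{k+1}}-\alpha_{i_k}).
\]
Consider those $k$ for which $F(k)$ lies in a given interval of length $1$. The corresponding numbers $\alpha_{i_k}$ lie in an interval of length $2/b$, so
there are at most $nQ_\alpha(2/b)$ such $k$. Since $N\ge n/2$, the claim follows.
\end{proof}

If $u_1\ge\frac14$, Claim~\ref{cl:move} gives $Q(U,1)\le2Q_\alpha(8)\le16q$. For the rest of the section we assume that $u_1<\frac14$.
By~\eqref{eq:u}, this forces $m>16$.

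\subsection{A partition into three blocks}

Put $b=u_2$, $\Lambda=\{3,4,\ldots,\lceil m/2\rceil\}$ and $\kappa=\sum_{k\in\Lambda}u_k^2$. By~\eqref{eq:u},
\[
\kappa\ge\frac12-u_1^2-u_2^2\ge\frac14\,.
\]
In particular, $0<b<\frac14$, and $u_k\le b$ for $k\in\Lambda$. Let $B_0=\bigcup_{k\in\Lambda}P_k$, so that $m-4\le|B_0|\le n/2$. Split the remaining
indices into two sets $B_1\supseteq P_1$ and $B_2\supseteq P_2$ whose sizes differ by at most one. As $m>16$, each of the three blocks has at least $n/5$ elements.

Condition on the sets $R_g=\pi(B_g)$, $g=0,1,2$. All probabilities in the rest of this section are conditional ones, and our bounds will be uniform in
$R_0,R_1,R_2$. The restrictions $\pi|_{B_g}$ are independent uniform bijections $B_g\to R_g$. Writing $\phi_g$ for the characteristic function of $U_{B_g}$,
we get from~\eqref{eq:E1} that
\begin{equation}\label{eq:three}
Q(U,1)\le C\int_{-1}^1|\phi_0(t)\phi_1(t)\phi_2(t)|\dd t.
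\end{equation}

\subsubsection{A bound for $\phi_1\phi_2$}

The range of the weights on each of $B_1$ and $B_2$ is at least $b$. Claim~\ref{cl:move} and~\eqref{eq:restrict} give
$Q(U_{B_g},1)\le10\,Q_\alpha(2/b)\le Cq/b$ for $g=1,2$. By~\eqref{eq:E3} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:phi12}
\int_{-1}^1|\phi_1(t)\phi_2(t)|\dd t\le\frac{Cq}b\,.
\end{equation}

\subsubsection{A bound for $\phi_0$}

The next claim deals with the dependence between different pairs. It is proved in Section~\ref{sec:claims}.

\begin{claim}\label{cl:pairs}
Let $I_k,J_k$, $k\in\Lambda$, be $2|\Lambda|$ elements drawn uniformly without replacement from a finite set $R$. Let $h_k\colon R\times R\to[0,1]$, and let
$Z=\sum_{k\in\Lambda}h_k(I_k,J_k)$. Then $\bE[e^{-Z}]\le e^{-\bE[Z]/4}$.
\end{claim}

Take $I_k=\pi(k)$ and $J_k=\pi(n+1-k)$. Given the unordered pairs $\{I_k,J_k\}$, their orders are independent and uniform.
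Reversing the $k$th pair changes $U_{B_0}$ by $\pm u_k(\alpha_{I_k}-\alpha_{J_k})$. Since $|\cos y|\le e^{-(\sin^2y)/2}$,
\[
|\phi_0(t)|\le\bE\Bigl[\prod_{k\in\Lambda}\Bigl|\cos\frac{tu_k(\alpha_{I_k}-\alpha_{J_k})}2\Bigr|\Bigr]\le\bE[e^{-Z}],
\qquad Z=\frac12\sum_{k\in\Lambda}\sin^2\frac{tu_k(\alpha_{I_k}-\alpha_{J_k})}2\,.
\]
Let $Y,Y'$ be independent copies of $\alpha_I$, where $I$ is uniform on $R_0$. By~\eqref{eq:restrict}, $Q(Y,1)\le5q$. Put
\[
\psi(t)=1-|\phi_Y(t)|^2=2\,\bE\Bigl[\sin^2\frac{t(Y-Y')}2\Bigr],\qquad D(t)=\sum_{k\in\Lambda}\psi(u_kt).
\]
The pair $(I_k,J_k)$ is uniform on the off-diagonal part of $R_0\times R_0$, and the sine vanishes on the diagonal. Hence $\bE[Z]\ge D(t)/4$, and
Claim~\ref{cl:pairs} yields
\begin{equation}\label{eq:phi0}
|\phi_0(t)|\le e^{-D(t)/16}.
\end{equation}

\subsubsection{The set where $D$ is small}

We start with a single term of $D$, using the sumset argument of Hal\'asz~\cite{Halasz}.

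\begin{claim}\label{cl:level}
If $u>0$, $s\ge1$ and $su^2\le\frac12$, then $\ \mes\{t\in[-1,1]\colon\psi(ut)\le su^2\}\le Cq\sqrt s$.
\end{claim}

\begin{proof}
The function $\sqrt\psi$ is subadditive, by Minkowski's inequality and the bound $|\sin(y+z)|\le|\sin y|+|\sin z|$. Let
\[
E=\{t\in[-u,u]\colon\psi(t)\le su^2\},\qquad N=\Bigl\lfloor\frac1{u\sqrt{2s}}\Bigr\rfloor\ge\frac1{2u\sqrt{2s}}\,.
\]
Since $Nu\le1$ and $N^2su^2\le\frac12$, the $N$-fold sumset $E+\ldots+E$ is contained in $\{t\in[-1,1]\colon|\phi_Y(t)|^2\ge\frac12\}$.
By~\eqref{eq:E3}, this set has measure at most $Cq$. The set $E$ is compact and non-empty, so the Brunn--Minkowski inequality on the line
gives $N\mes E\le Cq$. Thus $\mes E\le Cqu\sqrt s$, and the set in the claim is $u^{-1}E$.
\end{proof}

Put $s_0=1/(16b^2)$, so that $s_0>1$, and let $1\le s\le s_0$. If $D(t)\le s$, then the sum of $u_k^2$ over those $k\in\Lambda$ with $\psi(u_kt)>8su_k^2$ is at most
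$\frac18\le\frac\kappa2$. Hence
\[
\one_{\{D(t)\le s\}}\le\frac2\kappa\sum_{k\in\Lambda}u_k^2\,\one_{\{\psi(u_kt)\le8su_k^2\}}.
\]
We have $8su_k^2\le8s_0b^2=\frac12$. So Claim~\ref{cl:level}, with $8s$ in place of $s$, applies to each term with $u_k>0$. Integrating over $t$, we get
\begin{equation}\label{eq:levelD}
\mes\{t\in[-1,1]\colon D(t)\le s\}\le Cq\sqrt s,\qquad1\le s\le s_0.
\end{equation}

\subsection{End of the proof of Lemma~\ref{lem:perm}}

Split the integral in~\eqref{eq:three} according to whether $D(t)\le s_0$. On the first part we use~\eqref{eq:phi0} and~\eqref{eq:levelD}:
\[
\int_{\{|t|\le1,\ D(t)\le s_0\}}|\phi_0\phi_1\phi_2|\dd t
\le\sum_{j\ge1}e^{-(j-1)/16}\,\mes\{t\in[-1,1]\colon D(t)\le\min(j,s_0)\}\le Cq.
\]
On the second part we use~\eqref{eq:phi0} and~\eqref{eq:phi12}:
\[
\int_{\{|t|\le1,\ D(t)>s_0\}}|\phi_0\phi_1\phi_2|\dd t\le e^{-1/(256b^2)}\,\frac{Cq}b\le Cq.
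\]
Thus, given $R_0,R_1,R_2$, the sum $U$ falls in any interval of length $1$ with probability at most $Cq$.
Averaging over these sets proves the lemma. \hfill$\Box$

\section{Proofs of Claims~\ref{cl:tail} and~\ref{cl:pairs}}\label{sec:claims}

\subsection{Proof of Claim~\ref{cl:tail}}

Relabel so that $A=[a]$, where $a\le n/2$, and let $M_j=\bE[V_A\mid\pi(1),\ldots,\pi(j)]$. Then $M_0=0$ and $M_a=V_A$. Let $\mu_j$ be the average of $\beta_i$ over
$i\notin\{\pi(1),\ldots,\pi(j)\}$. We have
\[
M_j=\sum_{l\le j}w_l\beta_{\pi(l)}+\mu_j\sum_{j<l\le a}w_l,\qquad\mu_j-\mu_{j-1}=-\frac{\beta_{\pi(j)}-\mu_{j-1}}{n-j}\,.
\]
Consequently,
\[
|M_j-M_{j-1}|=\Bigl|w_j-\frac1{n-j}\sum_{j<l\le a}w_l\Bigr|\cdot|\beta_{\pi(j)}-\mu_{j-1}|\le2|w_j|+\frac4{\sqrt n}=:d_j.
\]
Here $\sum_{j\le a}d_j^2\le8+32a/n\le24$. The Azuma--Hoeffding inequality,
$\bP\{|M_a-M_0|\ge s\}\le2\exp\bigl(-s^2/(2\sum_jd_j^2)\bigr)$, gives the claim. \hfill$\Box$

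\subsection{Proof of Claim~\ref{cl:pairs}}

We use the method of bounded size-bias couplings, due to Ghosh and Goldstein~\cite{GG}; see also Arratia and Baxendale~\cite{AB}.

Fix $k\in\Lambda$ and distinct $i,j\in R$. Apply to the whole sample the transposition of $R$ that exchanges $I_k$ and $i$. Then apply the one that exchanges
the new value of $J_k$ and $j$. (Either may be the identity.) The resulting sample has the conditional law of the original one given $(I_k,J_k)=(i,j)$.
Each transposition alters at most one pair other than the $k$th. So the new value $Z^{kij}$ of $Z$ satisfies $Z^{kij}\le Z+3$.

Let $M(\lambda)=\bE[e^{-\lambda Z}]$. For $\lambda\ge0$,
\[
-M'(\lambda)=\sum_{k\in\Lambda}\ \sum_{i\ne j}h_k(i,j)\,\bP\{(I_k,J_k)=(i,j)\}\ \bE\bigl[e^{-\lambda Z^{kij}}\bigr]\ge e^{-3\lambda}\,\bE[Z]\,M(\lambda).
\]
Dividing by $M(\lambda)$ and integrating over $[0,1]$, we obtain
$\log M(1)\le-\frac13(1-e^{-3})\,\bE[Z]\le-\frac14\,\bE[Z]$. \hfill$\Box$

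\end{document}
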